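# Layered Universal Wyner-Ziv Coding for Distortion Constrained Side-Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wyner-Ziv coding when the side-information channel is arbitrary apart from a distortion constraint. Watanabe and Kuzuoka bounded the optimal rate under a maximum constraint and under an average constraint. For every finite source, we identify both rates as suprema of Heegard-Berger functions and bound them by layered single-letter expressions. The new bounds coincide for all products of uniform sources with weighted Hamming distortions. Within this family, the earlier upper and lower bounds for the maximum constraint are both off by unbounded factors. For the average constraint, we solve the binary Hamming example and disprove the conjecture that two decoders suffice in the lower bound. We also construct a source for which a modulo-sum code beats the layered upper bound.

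## I. Introduction

Wyner and Ziv [1] found the optimal rate of lossy compression when the decoder observes the source through a known channel. Watanabe and Kuzuoka [2] asked what can be done if the channel is only known to distort the source by at most $E$. This happens when a receiver holds a copy of the data, of guaranteed quality but unknown origin, and must be brought to distortion $D$. The guarantee may hold with high probability or on average. The corresponding least rates are denoted by $R_m(D|E)$ and $R_a(D|E)$.

The lower bound on $R_m$ in [2] is the Wyner-Ziv rate of the hardest channel. The upper bound is the rate of one description that is decodable and adequate for every channel. The two agree for the uniform binary source with Hamming distortions. For $R_a$, even this example was left open.

We replace the hardest channel by a sequence $W_1,\dots,W_k$ and describe the source in layers. The first $j$ layers must be adequate for $W_j$, and layer $j$ is charged only the rate that $W_j$ needs. This accounting ignores whether $W_j$ can decode the earlier layers. Our main step shows that its worst case over all sequences is nevertheless achievable. Charging the layers along a degraded sequence gives a lower bound of the same form.

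The two bounds determine $R_m$ and $R_a$ for all product Hamming sources, although the relevant channels are not ordered by degradation. They also show that each of the four bounds of [2] recalled in Proposition 2 can be strictly loose. We do not obtain a single-letter formula for every source. The natural candidate is our upper bound, and we prove that it is not always tight.

We now comment on related work. Budkuley *et al.* [4], [5] obtained bounds of the same shape as those of [2] for arbitrarily varying remote sources. It is remarked in [4] that these bounds agree when only the side-information is jammed; Remark 10 gives a counterexample.

Layered binning is due to Heegard and Berger [3]. It was developed further by Tian and Diggavi [6], and for fading side-information by Ng *et al.* [7]. Enhancing side-information to a degraded sequence is a known converse technique, treated in general by Unal and Wagner [8]. Watanabe [9] solved a two-decoder problem for a product of two degraded sources. The main new ingredient here is the minimax argument of Lemma 17, which uses the convexity of the channel class. As in [2], general channels are handled by random permutations and Ahlswede's de-randomization [10]. Our use of a modulo sum is in the spirit of Körner and Marton [11].

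Section II formulates the problem, and Section III states the results. Sections IV and V prove the general theorems, and Section VI treats the Hamming examples. The counterexample to tightness is in the Appendix.

## II. Preliminaries

### A. Notations

All alphabets are finite and logarithms are natural. We write $h$ for the binary entropy, $a*b=a(1-b)+b(1-a)$, and $U^j=(U_1,\dots,U_j)$. The set of channels from $\mathcal X$ to $\mathcal Y$ is $\mathcal P$, and $W^{\times n}$ is the i.i.d. extension of $W$. We write $W\preceq Q$ if $W$ is obtained by processing the output of $Q$. The symmetric channel with error probability $p$ is $\mathsf S(p)$. Channel outputs are always conditionally independent of auxiliary variables given $X$.

We use the following minimax theorem [12]. If $A$ is compact and convex, $B$ is convex, and $f$ is affine in each variable and continuous on $A$, then $\max_A\inf_Bf=\inf_B\max_Af$.

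### B. Problem Formulation

The source is i.i.d. with law $P_X>0$. The distortion measures $e:\mathcal X\times\mathcal Y\to[0,\infty)$ and $d:\mathcal X\times\hat{\mathcal X}\to[0,d_{\max}]$ have a zero in every row. They are extended to blocks by averaging. Put

$$e(W)=\mathbb E\,e(X,Y),\qquad \mathcal W_1(E)=\{W\in\mathcal P:e(W)\le E\},\qquad d(U|W)=\min_f\mathbb E\,d(X,f(U,Y)),$$

where $Y$ is the output of $W$. Fix a channel $W^0$ with $e(W^0)=0$.

The *maximum class* consists of all channels from $\mathcal X^n$ to $\mathcal Y^n$ with $\Pr\{e(X^n,Y^n)>E\}\le\delta_n$. Here $\delta_n\to0$ is a fixed nonnegative sequence, on which the results do not depend. The *average class* is defined by $\mathbb E\,e(X^n,Y^n)\le E$. As in [2], encoders may be stochastic.

**Definition 1.** A rate $R$ is achievable for a class if, for every $\varepsilon>0$ and all large $n$, one code of rate at most $R+\varepsilon$ has expected distortion at most $D+\varepsilon$ for all channels in the class. The least achievable rates for the two classes are $R_m(D|E)$ and $R_a(D|E)$.

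### C. Heegard-Berger Problem

Let $R_{HB}(\mathbf D|\mathbf W)$ be the least rate of a common message from which decoder $j$, observing the output of $W_j^{\times n}$, attains distortion $D_j$ for $j=1,\dots,k$. This function is convex and lower semicontinuous in $\mathbf D$. For $k=1$ it is the Wyner-Ziv function $R_{WZ}(D|W)$. Define

$$L_k(D|E)=\sup_{\boldsymbol\lambda,\mathbf W:\ \sum_j\lambda_je(W_j)\le E}\ \ \min_{\mathbf D:\ \sum_j\lambda_jD_j\le D}R_{HB}(\mathbf D|\mathbf W),$$

where $\boldsymbol\lambda$ is a probability vector of length $k$.

Let $\mathcal V(E,D)$ be the set of test channels from $X$ to a random map $U:\mathcal Y\to\hat{\mathcal X}$ such that $\mathbb E\,d(X,U(Y))\le D$ for all $W\in\mathcal W_1(E)$. Put

$$R_-=\sup_{W\in\mathcal W_1(E)}R_{WZ}(D|W),\qquad R_+=\min_{\mathcal V(E,D)}\ \max_{W\in\mathcal W_1(E)}I(X;U|Y),\qquad R_0=\min_{\mathcal V(E,D)}I(X;U).$$

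**Proposition 2** ([2]). *For $D>0$, we have $R_-\le R_m\le R_+$ and $L_2\le R_a\le R_0$.*

It is conjectured in [2] that $L_k=L_2$ for all $k\ge2$.

**Proposition 3** ([3]). *If $W_1\preceq\dots\preceq W_k$, with outputs $Y_1,\dots,Y_k$, then*

$$R_{HB}(\mathbf D|\mathbf W)=\min\Big\{\sum_jI(X;U_j|U^{j-1},Y_j):\ d(U^j|W_j)\le D_j\text{ for all }j\Big\}.$$

## III. Main Result

### A. Layered Form of the Rate-Distortion Function

A *chain* is a tuple $U^k$ of finite random variables jointly distributed with $X$. For a channel $W$ with output $Y$, the cost of layer $j$ is

$$r_j(W)=I(X;U_j|U^{j-1},Y).$$

**Lemma 4.** *The functions $r_j(W)$ and $d(U^j|W)$ are continuous and concave in $W$. They do not increase if $W$ is replaced by $Q\succeq W$. Time sharing between chains averages them.*

*Proof.* We have $r_j(W)=H(U_j|U^{j-1},Y)-H(U_j|U^{j-1},X)$, and conditional entropy is concave in the joint law. The function $d(U^j|\cdot)$ is a minimum of finitely many linear functions. Monotonicity is data processing. For the last claim, include the time-sharing variable in $U_1$. ∎

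If $Z_j$ is the output of an arbitrary channel $Q_j$ and $Z_{k+1}=X$, summation by parts gives

$$\sum_{j=1}^kr_j(Q_j)=\sum_{j=1}^k\big[I(U^j;Z_{j+1})-I(U^j;Z_j)\big].\tag{1}$$

A *target* $(\mathcal W,\mathsf D)$ consists of a compact convex set $\mathcal W\subset\mathcal P$ and an affine function $\mathsf D:\mathcal W\to[0,\infty)$. For $\mathbf W\in\mathcal W^k$, let

$$F(\mathbf W,\mathbf Q)=\min\Big\{\sum_{j=1}^kr_j(Q_j):\ d(U^j|W_j)\le\mathsf D(W_j)\text{ for all }j\Big\}.\tag{2}$$

All terms are expectations of functions of the posteriors $P_{X|U^j}$. Apply Carathéodory's theorem, for $j=1,\dots,k$, to the law of $U_j$ given each value of $U^{j-1}$. It shows that $|\mathcal X|+k+1$ values per layer suffice. Thus the minimum exists and is lower semicontinuous in the distortion levels. Define

$$\overline R(\mathcal W,\mathsf D)=\sup_{k,\ \mathbf W\in\mathcal W^k}F(\mathbf W,\mathbf W),\qquad 
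\underline R(\mathcal W,\mathsf D)=\sup_{k,\ \mathbf W\in\mathcal W^k}\ \sup_{\substack{Q_1\preceq\dots\preceq Q_k\\ W_j\preceq Q_j}}F(\mathbf W,\mathbf Q).$$

The channels $Q_j$ may have arbitrary finite output alphabets.

### B. Statements of General Results

**Theorem 5.** *For all $D,E\ge0$,*

$$R_m(D|E)=\sup_{k,\ \mathbf W\in\mathcal W_1(E)^k}R_{HB}(D,\dots,D|\mathbf W),\tag{3}$$

$$R_-\le\underline R(\mathcal W_1(E),D)\le R_m(D|E)\le\overline R(\mathcal W_1(E),D)\le R_+.\tag{4}$$

*Proof.* See Section IV. ∎

Taking $\mathbf Q=\mathbf W$ gives a matching condition.

**Corollary 6.** *If the supremum defining $\overline R(\mathcal W_1(E),D)$ is approached by sequences with $W_1\preceq\dots\preceq W_k$, then it equals $R_m(D|E)$.*

For the average class every channel matters, and the permitted distortion depends on the channel. For $E>0$ and $0\le\mu\le D/E$, put

$$\mathsf D_\mu(W)=D+\mu(e(W)-E).$$

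**Theorem 7.** *For $D\ge0$ and $E>0$, we have $R_a(D|E)=\sup_kL_k(D|E)$ and*

$$\inf_\mu\underline R(\mathcal P,\mathsf D_\mu)\le R_a(D|E)\le\inf_\mu\overline R(\mathcal P,\mathsf D_\mu)\le R_0.\tag{5}$$

*Proof.* See Section V. ∎

### C. Hamming Examples

A *product Hamming source* has independent uniform components $X_{(1)},\dots,X_{(L)}$ on alphabets of sizes $q_1,\dots,q_L$. We take $\mathcal Y=\hat{\mathcal X}=\mathcal X$ and

$$e(x,y)=\sum_lc_l\mathbf 1[x_{(l)}\ne y_{(l)}],\qquad d(x,\hat x)=\sum_lw_l\mathbf 1[x_{(l)}\ne\hat x_{(l)}],$$

with arbitrary weights $c_l,w_l\ge0$. The channel may act jointly on the components. The results of this subsection are proved in Section VI.

**Theorem 8.** *For every product Hamming source, $\underline R=\overline R$ for the targets in (4) and (5). Hence*

$$R_m(D|E)=\overline R(\mathcal W_1(E),D),\qquad R_a(D|E)=\inf_\mu\overline R(\mathcal P,\mathsf D_\mu)\quad(E>0).$$

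Two components with $d=e$ already separate $R_m$ from both earlier bounds.

**Theorem 9.** *Take two components with alphabet sizes $q$ and $2^q$, and all weights equal to one. Let $D=1$ and $E=1+s$, where $0<s<1$. As $q\to\infty$,*

$$\limsup\frac{R_-}{\log q}\le s,\qquad \frac{R_m}{\log q}\to s\Big(1+\log\frac1s\Big),\qquad\frac{R_+}{\log q}\to1.$$

*In particular, $R_m/R_-$ and $R_+/R_m$ can be arbitrarily large simultaneously.*

**Remark 10.** Our lower bound on $R_+$ uses only two channels, each with $\mathbb E[e(X,Y)|X=x]\le E$ for all $x$. Take them as the two states of an arbitrarily varying side-information channel. The maximin bound of [4] is then at most $R_-$, while its minimax bound is $(1-o(1))\log q$. The exchange of minimum and maximum proposed after [4, Theorem 1] fails because the feasible test channels depend on the jammer.

Next consider one uniform bit with unit weights and $0<E<1/2$. Let $R(D)=\log2-h(D)$, and let $D_c<E$ be the point where the tangent to $R$ passes through $(E,0)$. By [2], for $D_c<D<E$,

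$$R_0=\theta R(D_c)<R(D),\qquad\theta=\frac{E-D}{E-D_c}.$$

**Theorem 11.** *For the binary Hamming example,*

$$R_a(D|E)=\min_{0\le\mu\le D/E}\ \sup_{k,\ \frac12\ge p_1\ge\dots\ge p_k\ge0}\ \min\ \sum_{j=1}^k\mathbb E\big[h(\pi_j*p_j)-h(\pi_j*p_{j+1})\big].\tag{6}$$

*Here $p_{k+1}=0$. The inner minimum is over finitely valued martingales $(\pi_j)$ in $[0,1]$ with mean $1/2$ such that $\mathbb E\min(\pi_j,1-\pi_j,p_j)\le D+\mu(p_j-E)$ for all $j$. Moreover, if $D_c<D<E$, then:*

*(a) $L_k(D|E)<R_a(D|E)$ for every finite $k$;*

*(b) $R_a(D|E)<R_0$ whenever $E\le1/20$.*

Since $R_a=\sup_kL_k$, part (a) disproves the conjecture $L_k=L_2$. Part (b) shows that binning can help under the average constraint.

### D. Discussion on Tightness

Theorem 8 suggests that $R_m=\overline R$ might hold for every source. It does not.

**Theorem 12.** *There are a finite source, distortion measures, and levels $D,E>0$ for which $\overline R(\mathcal W_1(E),D)>1.002\,R_m(D|E)$.*

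*Proof.* See the Appendix. ∎

The better code sends modulo sums of pairs of source letters. What it reveals about one letter depends on the side-information at the other. These revealed descriptions need not be nested as the channel varies.

## IV. Proof of Theorem 5

For a block encoder $\varphi$, let $\Delta_\varphi(W)$ be the least expected distortion over all decoders when the side-information is generated i.i.d. by $W$. Let $R^*(\mathcal W,\mathsf D)$ be the least $R$ such that, for every $\varepsilon>0$, some encoder of rate at most $R+\varepsilon$ satisfies $\Delta_\varphi\le\mathsf D+\varepsilon$ on $\mathcal W$. We prove

$$\underline R\le R^*\le\overline R\ \text{ for every target},\qquad R_m(D|E)=R^*(\mathcal W_1(E),D).\tag{7}$$

Then (3) follows from Lemma 14 below. The first inequality in (4) is the case $k=1$, $Q_1=W_1$. For the last, let $U_1$ attain $R_+$ and take all other layers constant.

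### A. Proof of Converse Part

**Lemma 13.** *Let $0<\eta<1/4$ and $\rho(\eta)=h(2\eta)+2\eta\log|\mathcal X|$. For every encoder $\varphi$ there is an encoder $\varphi'$, of rate larger by at most $\rho(\eta)$, such that*

$$\Delta_{\varphi'}(W)\le\Delta_\varphi(W')+\eta\qquad\text{whenever }W'\ge(1-\eta)W\text{ entrywise}.$$

*Proof.* Concatenate many copies of $\varphi$. Mark each position independently with probability $\eta$, and also send the marked positions and their source letters. Abandon this extra message if more than a fraction $2\eta$ is marked, an event of vanishing probability.

At marked positions, the decoder replaces its observation by the output of the channel $(W'-(1-\eta)W)/\eta$ applied to the source letter. This simulates i.i.d. use of $W'$. Randomizing a decoder cannot lower its optimal distortion, so the claim follows. ∎

**Lemma 14.** *For every $\eta\in(0,1/4)$ there is a finite $\mathcal N_\eta\subset\mathcal W$ such that each $W\in\mathcal W$ has some $W'\in\mathcal N_\eta$ with $W'\ge(1-\eta)W$. Moreover,*

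$$R^*(\mathcal W,\mathsf D)=\sup_{k,\ \mathbf W\in\mathcal W^k}R_{HB}(\mathsf D(W_1),\dots,\mathsf D(W_k)|\mathbf W).$$

*Proof.* By convexity, some $W_*\in\mathcal W$ has a support containing the supports of all members. For $\tilde W\in\mathcal W$, the channel $W'=(1-\eta)\tilde W+\eta W_*$ works on a relative neighborhood of $\tilde W$. Compactness gives $\mathcal N_\eta$.

The inequality $\ge$ is immediate. For the reverse, apply Lemma 13 to a Heegard-Berger code for $\mathcal N_\eta$. Since $W'\ge(1-\eta)W$ implies $\mathsf D(W')=\mathsf D(W)+O(\eta)$, letting $\eta\to0$ finishes the proof. ∎

The next lemma will be applied both across time and across source components.

**Lemma 15.** *Let $X$ have independent components $X_{(l)}$, and let $d=\sum_ld_{(l)}$. Suppose that $W_j=\bigotimes_lW_{j,l}$ and $Q_j=\bigotimes_lQ_{j,l}$, where $W_{j,l}\preceq Q_{j,l}$ and $Q_{1,l}\preceq\dots\preceq Q_{k,l}$. For every chain $U^k$ there are chains $U_{(l)}^k$ for the components, with layer costs $r_{j,l}$, such that*

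$$\sum_{j,l}r_{j,l}(Q_{j,l})\le\sum_jr_j(Q_j),\qquad\sum_ld_{(l)}(U_{(l)}^j|W_{j,l})\le d(U^j|W_j)\quad\text{for all }j.$$

*Proof.* Independently for each $l$, generate the outputs of $Q_{k,l},\dots,Q_{1,l}$ by successive degradation. Let $Z_{j,l}$ collect the outputs with indices at most $j$, and put $Z_{k+1,l}=(X_{(l)},Z_{k,l})$. Write $Z_j=(Z_{j,l})_l$ and define

$$U_{(l)}^j=\big(U^j,(Z_{j,l'})_{l'\ne l}\big).$$

These variables are nested in $j$. By independence of the components,

$$I(U^j;Z_{j+1}|Z_j)\ge\sum_l\big[H(Z_{j+1,l}|Z_{j,l})-H(Z_{j+1,l}|U^j,Z_j)\big]=\sum_lI(U_{(l)}^j;Z_{j+1,l}|Z_{j,l}).$$

Summing over $j$ and using (1) gives the first inequality. From $U_{(l)}^j$ one can simulate the outputs of all $W_{j,l'}$ with $l'\ne l$. This gives the second. ∎

Apply Lemma 15 to the $n$ letters of a Heegard-Berger code. Let $U_1$ be its message and take the other layers constant. The total cost is at most the logarithm of the number of messages. Time sharing among the $n$ resulting chains, and lower semicontinuity, give

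$$F(\mathbf W,\mathbf Q)\le R_{HB}(\mathsf D(W_1),\dots,\mathsf D(W_k)|\mathbf W)\tag{8}$$

for every pair allowed in $\underline R$. Hence $\underline R\le R^*$.

Now take a universal code for the maximum class. For $W\in\mathcal W_1(E)$, let $W'=(1-\eta)W+\eta W^0$. Under $W'^{\times n}$, the probability that $e(X^n,Y^n)>E$ tends to zero uniformly in $W$. This follows from Chebyshev's inequality if $E>0$, and the probability is zero if $E=0$.

Replacing the output on this event by one of zero distortion gives a channel in the class. Thus $\Delta_\varphi(W')\le D+\varepsilon+o(1)$. Lemma 13 transfers the bound to $W$. Letting $\eta,\varepsilon\to0$ proves $R^*(\mathcal W_1(E),D)\le R_m(D|E)$.

### B. Proof of Direct Part

#### 1) Code for i.i.d. Channels

We first record the standard layered code [3], [6]. A supremum over the empty set is zero.

**Lemma 16.** *Fix a chain, numbers $s_j\ge0$, and finitely many channels $W_i$ with integers $j_i$. If $r_j(W_i)\le s_j$ for all $j\le j_i$, then the distortions $d(U^{j_i}|W_i)$ are simultaneously achievable at rate $\sum_js_j$.*

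*Consequently, if $d(U^k|W)\le\mathsf D(W)$ on $\mathcal W$, then*

$$R^*(\mathcal W,\mathsf D)\le\sum_{j=1}^k\sup\{r_j(W):W\in\mathcal W,\ d(U^{j-1}|W)>\mathsf D(W)\}.\tag{9}$$

*Proof.* Fix $\gamma>0$. For each choice of codewords in the preceding layers, draw $\exp\{n(I(X;U_j|U^{j-1})+\gamma)\}$ codewords conditionally i.i.d. Assign them at random to $\exp\{n(s_j+2\gamma)\}$ bins. By the covering lemma [13], the encoder finds jointly typical codewords successively, and it sends their bin indices. By conditional typicality, these codewords are also jointly typical with each side-information sequence.

For $j\le j_i$, the expected number of competing codewords in the bin is at most $\exp\{n(I(Y_i;U_j|U^{j-1})-\gamma)\}$. By the packing lemma [13], decoder $i$ recovers layers $1,\dots,j_i$ in order, with vanishing error probability. It then estimates letter by letter.

For (9), let $s_j$ be the displayed supremum, and let each decoder stop at its first adequate layer. Then apply Lemma 14. ∎

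The following lemma produces one chain for the entire class, although the minimizer in (2) depends on the sequence of channels.

**Lemma 17.** *Let $0<\varepsilon<1$, $\lambda=8\varepsilon^2/d_{\max}^2$, and $k>(\log|\mathcal X|+1)/(\lambda\varepsilon)$. With $F_k=\sup_{\mathbf W\in\mathcal W^k}F(\mathbf W,\mathbf W)$, we have*

$$R^*(\mathcal W,\mathsf D+\varepsilon)\le\frac{F_k+\varepsilon}{1-\varepsilon}.$$

*Proof.* For a chain $U^k$, define the continuous concave functions

$$g_j(W)=r_j(W)+\lambda\big(d(U^j|W)-\mathsf D(W)\big).$$

By Lemma 4, the set of tuples $(g_1,\dots,g_k)$ arising from chains is convex.

Let $\nu_1,\dots,\nu_k$ be positive measures on $\mathcal W$ with masses $\theta_j\le1$. Let $W_j\in\mathcal W$ be the barycenter of $\nu_j$, chosen arbitrarily if $\theta_j=0$. For a chain attaining $F(\mathbf W,\mathbf W)$, Jensen's inequality gives

$$\sum_j\int g_j\,d\nu_j\le\sum_j\theta_jg_j(W_j)\le\sum_jr_j(W_j)\le F_k.$$

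The tuples of such measures form a weakly compact convex set. By the minimax theorem, there is a single chain with

$$\sum_{j=1}^k\Big[\max_{W\in\mathcal W}g_j(W)\Big]_+\le F_k+\varepsilon,\tag{10}$$

where $[t]_+=\max(t,0)$.

This chain satisfies $d(U^k|W)\le\mathsf D(W)+\varepsilon$ for all $W$. Otherwise some $W$ has $g_j(W)\ge\lambda\varepsilon$ for every $j$. This contradicts (10), because $F_k\le\log|\mathcal X|$.

We next show that

$$d(U^{j-1}|W)-d(U^j|W)\le d_{\max}\sqrt{r_j(W)/2}.\tag{11}$$

A decoder knowing $(U^{j-1},Y)$ can draw a substitute for $U_j$ from its conditional law. The divergence of the true joint law from the resulting one is $r_j(W)$. Pinsker's inequality gives (11).

Suppose that $d(U^{j-1}|W)>\mathsf D(W)+\varepsilon$. By (11),

$$g_j(W)\ge r_j(W)+\lambda\varepsilon-\lambda d_{\max}\sqrt{r_j(W)/2}\ge(1-\varepsilon)r_j(W).$$

The last step uses $\varepsilon r+\lambda\varepsilon\ge2\varepsilon\sqrt{\lambda r}=\lambda d_{\max}\sqrt{r/2}$. Now combine (10) with (9) for the target $\mathsf D+\varepsilon$. ∎

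Letting $\varepsilon\to0$ gives $R^*\le\overline R$. The lemma also shows that $O(\varepsilon^{-3})$ layers suffice for accuracy $\varepsilon$.

#### 2) Code for General Channels and De-Randomization

Fix an encoder $\varphi$ of block length $b$. For a law $T$ on $\mathcal X\times\mathcal Y$, let $\Delta(T)$ be its least expected distortion when the $b$ pairs are i.i.d. with law $T$. For each fixed decoder, the distortion is $bd_{\max}$-Lipschitz in $T$ for the $\ell_1$ norm. The same therefore holds for $\Delta$.

**Lemma 18.** *There are codes of length $n$, with rate at most that of $\varphi$ plus $o(1)$, having the following property. For every $(x^n,y^n)$ of joint type $T$, the distortion averaged over the encoder's randomness is at most $\Delta(T)+o(1)$, uniformly in $(x^n,y^n)$.*

*Proof.* Suppose first that the terminals share a uniform permutation of the positions. After permuting, send the first $\lceil\sqrt n\rceil$ source letters directly. Encode the rest by $\varphi$ in blocks, ignoring a remainder shorter than $b$. The decoder computes the joint type $\hat T$ of the initial sample and uses a block decoder optimal for $\hat T$.

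Uniformly in $(x^n,y^n)$, we have $\mathbb E\|\hat T-T\|_1\to0$. Given the sample, each block is drawn without replacement from the remaining pairs, so its law is within $o(1)$ of $T^{\times b}$. The Lipschitz bound gives expected distortion at most $\Delta(T)+o(1)$.

Now draw $n^2$ permutations independently. For fixed $(x^n,y^n)$, Hoeffding's inequality shows that their average distortion exceeds its mean by $n^{-1/4}$ with probability at most $\exp(-2n^{3/2}/d_{\max}^2)$. By the union bound, one list works for all $(x^n,y^n)$. The encoder picks a member at random and sends its index, at vanishing rate. ∎

Consider the laws $T$ with $\mathbb E_Te\le E$ whose first marginal is within $\delta$ of $P_X$. By compactness, the maximum of $\Delta$ over them tends to $\max_{\mathcal W_1(E)}\Delta_\varphi$ as $\delta\to0$. For fixed $\delta$, the joint type lies in this set with probability tending to one, uniformly over the maximum class. Lemma 18 gives $R_m\le R^*(\mathcal W_1(E),D)$, which completes (7). ∎

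## V. Proof of Theorem 7

We show that

$$R_a\ge\sup_kL_k\ge R^*(\mathcal P,\mathsf D_\mu)\ \text{ for some }\mu,\qquad R^*(\mathcal P,\mathsf D_\mu)\ge R_a\ \text{ for every }\mu.\tag{12}$$

Together with (7), this proves everything except the comparison with $R_0$.

### A. Proof of Converse Part

**Lemma 19.** *Let $(e_i,D_i)$ be a bounded family of nonnegative pairs, with some $e_i=0$. Suppose that every finite mixture with $\sum\lambda_ie_i\le E$ has $\sum\lambda_iD_i\le D$. Then some $\mu\in[0,D/E]$ satisfies $D_i\le D+\mu(e_i-E)$ for all $i$.*

*Proof.* The function $g(t)=\sup\{\sum\lambda_iD_i:\sum\lambda_ie_i\le t\}$ is nonnegative, nondecreasing and concave on $[0,\infty)$, with $g(E)\le D$. Take a supergradient at $E$. ∎

If $\sum\lambda_je(W_j)\le E$, the channel $\sum\lambda_jW_j^{\times n}$ belongs to the average class. A universal code is therefore a Heegard-Berger code with $\sum\lambda_jD_j\le D+\varepsilon$. Passing to a limit point gives $R_a\ge L_k$, as observed in [2].

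Let $R=\sup_kL_k$. Take $\mathcal N_\eta$ from Lemma 14 for $\mathcal P$, and add $W^0$ to it. The distortion vectors in $[0,d_{\max}]^{\mathcal N_\eta}$ achievable at rate $R$ form a compact convex set. For each prior on $\mathcal N_\eta$ with mean of $e$ at most $E$, this set contains a vector with mean at most $D$. By the minimax theorem, one vector works for all such priors.

Lemma 19 bounds this vector by $\mathsf D_{\mu_\eta}$ for some $\mu_\eta\in[0,D/E]$. Lemma 13 then gives an encoder of rate at most $R+\eta+\rho(\eta)$ with $\Delta_\varphi\le\mathsf D_{\mu_\eta}+O(\eta)$ on $\mathcal P$. Any limit point $\mu$ as $\eta\to0$ satisfies $R^*(\mathcal P,\mathsf D_\mu)\le R$.

### B. Proof of Direct Part

Suppose that $\Delta_\varphi\le\mathsf D_\mu+\varepsilon$ on $\mathcal P$. Compare a joint law $T$ with the law having the same conditional channel and first marginal $P_X$. For a constant $C$ independent of $T$, this gives

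$$\Delta(T)\le D+\varepsilon+\mu(\mathbb E_Te-E)+C\|T_X-P_X\|_1.$$

Apply Lemma 18 and average over any channel in the average class. The term containing $\mu$ has nonpositive mean, and the mean of the last term tends to zero. This proves (12).

Finally, let $U$ attain $R_0$. The function $W\mapsto\mathbb E\,d(X,U(Y))$ is linear, so Lemma 19 bounds it by some $\mathsf D_\mu$. The chain with the single layer $U$ gives $\overline R(\mathcal P,\mathsf D_\mu)\le I(X;U)=R_0$. ∎

## VI. Proofs for the Hamming Examples

We use the following symmetrization for a uniform $q$-ary source. Choose a uniform permutation $\Pi$ of the alphabet, apply the test channel of a chain to $\Pi(X)$, and include $\Pi$ in the first layer. Averaging a channel $W$ over simultaneous permutations of input and output gives a symmetric channel. By Lemma 4, the new costs and distortions at $W$ are at most the old ones at $\mathsf S(p)$, where

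$$p=\min\{\Pr(Y\ne X),\,1-1/q\}.\tag{13}$$

The truncation is allowed because the output of $\mathsf S(1-1/q)$ is independent of its input.

### A. Proof of Theorem 8

Fix $\mathbf W\in\mathcal W^k$. Let $p_{j,l}$ be the truncated error probability (13) of component $l$ under $W_j$. Put

$$\hat p_{j,l}=\min_{i\le j}p_{i,l},\qquad W_j'=\bigotimes_l\mathsf S(p_{j,l}),\qquad Q_j=\bigotimes_l\mathsf S(\hat p_{j,l}).$$

Since $e(W_j')\le e(W_j)$, we have $W_j'\in\mathcal W$ and $\mathsf D(W_j')\le\mathsf D(W_j)$. The pair $(\mathbf W',\mathbf Q)$ is allowed in $\underline R$. It therefore suffices to show that

$$F(\mathbf W,\mathbf W)\le F(\mathbf W',\mathbf Q).\tag{14}$$

Apply Lemma 15 to a chain attaining the right side. For each $l$, divide $\{1,\dots,k\}$ into the maximal intervals on which $\hat p_{j,l}$ is constant. Move all layers of the $l$th chain within an interval to its first index.

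This increases no distortion, and by the chain rule it preserves the total cost along $Q_{1,l},\dots,Q_{k,l}$. Nonconstant layers now occur only where $p_{j,l}=\hat p_{j,l}$. Hence

$$\sum_{j,l}r_{j,l}(\mathsf S(p_{j,l}))\le F(\mathbf W',\mathbf Q),\qquad\sum_ld_{(l)}(U_{(l)}^j|\mathsf S(p_{j,l}))\le\mathsf D(W_j).$$

Symmetrize each component chain, and run these chains independently to obtain a chain $U^k$ for $X$. The entropy $H(U_j|U^{j-1},X)$ is additive over components. The entropy $H(U_j|U^{j-1},Y)$ is at most the sum of the component entropies conditioned on $(U_{(l)}^{j-1},Y_{(l)})$. Therefore $r_j(W_j)\le\sum_lr_{j,l}(\mathsf S(p_{j,l}))$. Estimating the components separately gives $d(U^j|W_j)\le\mathsf D(W_j)$. This proves (14). ∎

### B. Proof of Theorem 9

*Upper bounds.* Let $W\in\mathcal W_1(1+s)$ have error probability $p$ on the first component. Reveal $X_{(1)}$ with probability $a$, independently of $X$, and use $Y$ to estimate everything else. The distortion is at most

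$$(1-a)p+\min(1,1+s-p).$$

This is at most $1$ if $a=1$ or $ap\ge s$. By Fano's inequality, the cost is at most $a(p\log q+\log2)$. Thus $R_-\le s\log q+\log2$ and $R_+\le\log q$.

Now let $\Theta$ be uniform on $\{1,\dots,k\}$, and let layer $j$ reveal $X_{(1)}$ exactly when $\Theta=j$. A channel that needs layer $j$ has $(j-1)p<sk$. Letting $k\to\infty$ in (9) gives

$$R_m\le\log q\int_0^1\min(1,s/a)\,da+\log2=s\big(1+\log(1/s)\big)\log q+\log2.$$

*Lower bounds.* Let $\mathsf T(p)$ replace its input, with probability $p$, by an independent uniform letter. Let $\mathsf B(p)\succeq\mathsf T(p)$ be the erasure channel. If the best guess of a uniform $q$-ary letter from $U$ succeeds with probability $\alpha$, then

$$d(U|\mathsf T(p))\ge p(1-\alpha),\qquad I(X;U)\ge\alpha\log q-\log2.\tag{15}$$

Take equally spaced $1=p_1>\dots>p_k=s$, put $p_{k+1}=0$, and let

$$W_j=\mathsf T(p_j)\otimes\mathsf T(1+s-p_j),\qquad Q_j=\mathsf B(p_j)\otimes\mathsf B(s).$$

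By (4), Lemma 15 and (1), there are component chains with

$$\log q\ge R_m\ge\sum_j(p_j-p_{j+1})I(U_{(1)}^j;X_{(1)})+sI(U_{(2)}^k;X_{(2)}),$$

$$p_j(1-\alpha_j)+(1+s-p_j)(1-\beta)\le1.$$

Here $\alpha_j$ and $\beta$ are the guessing probabilities from $U_{(1)}^j$ and $U_{(2)}^k$. The second alphabet has size $2^q$, so the first line and (15) give $\beta\to0$. The second line gives $p_j\alpha_j\ge s-\beta$. Hence

$$\liminf\frac{R_m}{\log q}\ge s\sum_{j=1}^k\frac{p_j-p_{j+1}}{p_j}.$$

The right side tends to $s(1+\log(1/s))$ as $k\to\infty$.

Finally, let $U$ attain $R_+$. Evaluating its cost at $W_1\preceq Q_1$ gives

$$\log q\ge R_+\ge I(U;X_{(1)})+sI(U,X_{(1)};X_{(2)}).$$

So the probability $\beta$ of guessing $X_{(2)}$ from $(U,X_{(1)})$ tends to zero. The distortion constraint at $W_k$ gives $s(1-\alpha)+1-\beta\le1$, where $\alpha$ is the probability of guessing $X_{(1)}$ from $U$. Thus $\alpha\to1$, and (15) gives $R_+\ge(1-o(1))\log q$. ∎

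### C. Proof of Theorem 11

By (7), (8), (14) and Lemma 14, $R^*(\mathcal P,\mathsf D_\mu)$ is the supremum of $R_{HB}$ over finite families of channels $\mathsf S(p)$ with $p\le1/2$. Such families are degraded. Proposition 3, (1) and (12) now give (6), with $\pi_j=\Pr(X=1|U^j)$.

*Proof of (a).* For $1/2\ge p_1\ge\dots\ge p_k\ge0$ and $\sum\lambda_jp_j\le E$, put

$$G(\boldsymbol\lambda,\mathbf p)=\min\Big\{\sum_jr_j(\mathsf S(p_j)):\ \sum_j\lambda_jd(U^j|\mathsf S(p_j))\le D\Big\}.$$

We have $L_k\le\sup G$. Indeed, order any $k$ channels by (13), symmetrize a minimizing chain, and apply Lemma 16 with $s_j=r_j(\mathsf S(p_j))$.

The function $G$ is upper semicontinuous. A little time sharing with $U_1=X$ makes the distortion constraint strict, and it then persists at nearby parameters. The domain is compact, so it suffices to prove $G<R_a$ at each point. We may discard indices of zero weight and merge equal values of $p_j$.

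Choose $\mu$ with $R_a=R^*(\mathcal P,\mathsf D_\mu)$, and put $\ell(p)=D+\mu(p-E)$. We have $\mu>0$, since otherwise $\mathsf S(1/2)$ would force $R_a\ge R(D)>R_0$. Also $\ell(1/2)\le D/(2E)<1/2$, so $R_a>0$. By (7), every decreasing list of crossover probabilities in $[0,1/2]$ has a chain of cost at most $R_a$ meeting the levels $\ell$.

Suppose that $p_1<1/2$. Take such a chain $U_0,\dots,U_k$ for the list $1/2,p_1,\dots,p_k$. Since $\ell(1/2)<1/2$, the layer $U_0$ is not independent of $X$. Merging it into $U_1$ saves $I(U_0;Y)>0$, where $Y$ is the output of $\mathsf S(p_1)$. The weighted distortion is at most $\sum\lambda_j\ell(p_j)\le D$. Thus $G<R_a$.

Suppose that $p_1=1/2$. For small $\tau>0$, take such a chain $U_0,\dots,U_k$ for the list $1/2,\,1/2-\tau,\,p_2,\dots,p_k$. Let $U'$ be a fresh output of $\mathsf S(1/2-\tau)$, so that $I(X;U')\le4\tau^2$. Use $(U',U_0,U_1)$ as the first layer. Its cost is at most

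$$4\tau^2+I(X;U_0)+I(X;U_1|U_0,U').$$

The last two terms are the old costs of $U_0$ and $U_1$. Later costs and distortions do not increase, by Lemma 4. The total cost is thus at most $R_a+4\tau^2$, and the weighted distortion is at most $D-\lambda_1\mu\tau$. Time sharing with the constant chain, with probability $\lambda_1\mu\tau$, keeps the distortion at most $D$. For small $\tau$,

$$G\le(1-\lambda_1\mu\tau)(R_a+4\tau^2)<R_a.$$

*Proof of (b).* Take $\mu=1-\theta$, so that $\mathsf D_\mu(W)=\theta D_c+(1-\theta)e(W)$. Let $C$, independent of $X$, equal $1,2,3,4$ with probabilities $\theta,\epsilon,\epsilon,1-\theta-2\epsilon$. For $C=1,2,3$, let $U_1$ be the output of $\mathsf S(D_c)$, $\mathsf S(1/2)$, $\mathsf S((1-\xi)/2)$, respectively. For $C=4$, let $U_1$ be blank. Put $U_2=\mathbf 1[C=2]$ and $U_3=\mathbf 1[C=3]$.

The decoder outputs $Y$ if its layers show that $C\ne1$, and outputs $U_1$ otherwise. With $p=e(W)$, its excess distortions over $\mathsf D_\mu(W)$ after one, two and three layers are

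$$\epsilon(1-\xi/2-2p),\qquad\epsilon\big((1-\xi)/2-p\big),\qquad0.$$

The chain is symmetric under flipping $X$ and $U_1$. Hence (9), (12) and Lemma 4 give

$$R_a\le I(X;U_1)+r_2\big(\mathsf S(\tfrac12-\tfrac\xi4)\big)+r_3\big(\mathsf S(\tfrac12-\tfrac\xi2)\big).$$

Put $m=1-2D_c>0.9$ and $v_j=\mathbb E(1-2\pi_j)^2$. Then

$$v_1=\frac{(\theta m+\epsilon\xi)^2}{\theta+2\epsilon},\qquad v_2=\frac{(\theta m+\epsilon\xi)^2}{\theta+\epsilon},\qquad v_3=\theta m^2+\epsilon\xi^2.$$

For the output $Y$ of $\mathsf S((1-t)/2)$, we have $I(U^j;Y)=t^2v_j/2+O(t^4)$. Also $I(X;U^3)=R_0+\epsilon\xi^2/2+O(\xi^4)$. Therefore

$$R_a\le R_0+\frac{\xi^2}2\Big[\epsilon-\frac{v_2-v_1}4-(v_3-v_2)\Big]+O(\xi^4).$$

At $\xi=0$ the bracket equals $\epsilon(1-5m^2/4)+O(\epsilon^2)$, which is negative for small $\epsilon$. Fix such an $\epsilon$, and then take $\xi>0$ small. ∎

## VII. Conclusion

Convexity of the channel class turns an optimistic layered rate into an achievable one. This yields bounds for every finite source, exact rates for product Hamming sources, and a negative answer to the two-decoder conjecture. A single-letter formula for arbitrary sources remains open. Theorem 12 rules out $\overline R$ as such a formula, and we have not determined whether $\underline R$ is always tight.

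## Appendix: Proof of Theorem 12

The parameters are a multiple $k$ of $24$, a number $\eta\in(0,1)$, and integers $L,q,N$, chosen in this order.

### A. The Source

Let $\Omega=\{1,\dots,L\}\times\{1,2\}$, viewed as $L$ pairs. For $S\subset\Omega$, let $\alpha(S)$ be the fraction of pairs meeting $S$, and $\beta(S)$ the fraction contained in $S$. Put

$$f_1=4-3\alpha-2\beta,\qquad f_2=1-\beta,\qquad f=\max(f_1,f_2)\in[0,4].$$

These functions are nonincreasing in $S$. A *state* $\sigma$ is either a subset of $\Omega$ or one of two *tests* $\mathrm t_1,\mathrm t_2$. Let $S(\sigma)=\sigma$ for a subset and $S(\sigma)=\emptyset$ for a test.

The source is $X=(A,K)$. Here $A$ is uniform on $\mathbb Z_q^\Omega$, and $K$ consists of keys $K_{\sigma,c}$, uniform on $\{1,\dots,N\}$, for all states $\sigma$ and $c\in\{0,1\}$. All these variables are independent. The keys will force the decoder to use the state it is given.

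A side-information letter is $y=(\sigma,c,\kappa,z)$ with $z\in\mathbb Z_q^{S(\sigma)}$. It is *truthful* if $\kappa=K_{\sigma,c}$ and $z=A_{S(\sigma)}$. A reproduction letter is $\hat x=(\sigma,c,\kappa,\hat a)$ with $\hat a\in\mathbb Z_q^\Omega$.

Put $d_0=4+1/\eta$ and $d_{\max}=d_0+4/\eta$. If the key in $\hat x$ is wrong, the distortion is $d_{\max}$. Otherwise it is

$$d_0-f(S(\sigma))+\frac1\eta\sum_{i=1}^2\mathbf 1[\sigma=\mathrm t_i]f_i(C),\qquad C=\{\omega:\hat a_\omega=A_\omega\}.$$

This lies in $[0,d_{\max}]$ and vanishes for $\sigma=\mathrm t_1$, $C=\Omega$. Let $e$ equal $0$ for truthful subset states, $1$ for truthful tests, and $2d_{\max}$ otherwise. Take $E=\eta$ and $D=d_0+\eta$.

### B. A Modulo-Sum Code

For two source letters $(A,K)$ and $(A',K')$, send $A+A'$. The rate is $L\log q$. At each position the decoder copies $(\sigma,c,\kappa)$ from its observation. By subtraction, it recovers the symbols on the set revealed at the other position.

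Consider an i.i.d. truthful channel whose test probability is at most $\eta$, and put $\bar f=\mathbb Ef(S(\sigma))$. The states at the two positions are independent, so the distortion is at most

$$d_0-\bar f+\eta^{-1}\Pr(\text{test})\bar f\le d_0.$$

Any $W\in\mathcal W_1(\eta)$ is untruthful with probability at most $\eta/(2d_{\max})$. Replacing such outputs by truthful ones with the empty state changes the distortion by at most $\eta$. By (7),

$$R_m(D|E)\le L\log q.\tag{16}$$

### C. A Costly Sequence of Channels

Let $t(a)=(t_0,t_1,t_2)$, $0\le a\le1$, interpolate linearly between

$$t(0)=(1,0,0),\quad t(\tfrac12)=(0,1,0),\quad t(\tfrac34)=(\tfrac14,0,\tfrac34),\quad t(1)=(0,0,1).$$

Then $t_2$ is nondecreasing and $t_1/2+t_2=a$. Independently for each pair, let the random set $S_a$ contain no element, one uniformly chosen element, or both, with probabilities $t(a)$. The quantity $\max_i\mathbb Ef_i(S_a)$ equals

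$$u(a)=\begin{cases}4-6a,&a\le1/2,\\ 5/2-3a,&1/2\le a\le3/4,\\ 1-a,&a\ge3/4.\end{cases}$$

The standard deviations of $f_1(S_a)$ and $f_2(S_a)$ sum to at most $3/\sqrt L$. Hence $\mathbb Ef(S_a)\le u(a)+3/\sqrt L$.

Put $a_j=(j-1)/k$. Let $W_j$ be truthful, with $\sigma$ and a uniform $c$ drawn independently of each other and of $X$. With probability $1-\eta$, take $\sigma=S_{a_j}$. Otherwise take a test: $\mathrm t_1$ if $a_j\le1/2$, $\mathrm t_2$ if $a_j\ge3/4$, and a uniformly chosen test in between.

Let $U^k$ attain $F=F(\mathbf W,\mathbf W)$. Revealing $A$ is feasible, so $F\le2L\log q$.

*Other keys cannot be guessed.* The observation $(A,c,K_{\cdot,c})$ dominates every $W_j$. Lemma 4, the chain rule and independence of the keys give

$$F\ge\tfrac12\sum_{c=0}^1I(U^k;K_{\cdot,1-c}|A,K_{\cdot,c})\ge\tfrac12I(U^k;K|A).$$

By Fano's inequality, a decoder guesses any specified key other than its own with probability at most $(4L\log q+\log2)/\log N$. For large $N$, the union bound shows that forcing each decoder to copy $(\sigma,c,\kappa)$ raises its distortion by at most $\eta$. Writing $\mathrm t_i$ for the test drawn, we obtain

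$$\mathbb E[f_i(C)\mid\text{test}]\le u(a_j)+\epsilon,\qquad\epsilon=6\eta+3/\sqrt L.\tag{17}$$

At a test, the guess of decoder $j$ is a function of $(U^j,K,i,c)$. Let $C_j$ be the set of positions at which at least one of the at most $4k$ possible test guesses of decoders $1,\dots,j$ is correct. Put $\alpha_j=\mathbb E\alpha(C_j)$ and $\beta_j=\mathbb E\beta(C_j)$. Then $\alpha_j$ is nondecreasing and $\alpha_j\ge\beta_j$. By (17),

$$\begin{aligned}3\alpha_j+2\beta_j&\ge6a_j-\epsilon&&(a_j\le1/2),\\ \alpha_j+\beta_j&\ge2a_j-\epsilon&&(1/2<a_j<3/4),\\ \beta_j&\ge a_j-\epsilon&&(a_j\ge3/4).\end{aligned}\tag{18}$$

*The cost of the chain.* Let $\Gamma_j(a)=I(U^j,K;A_{S_a}|S_a)$. The observation $(K,S_{a_j},A_{S_{a_j}})$ dominates $W_j$. Lemma 4 and (1) therefore give

$$F\ge\sum_{j=1}^k\big[\Gamma_j(a_{j+1})-\Gamma_j(a_j)\big].$$

Fix a pair and the revealed set outside it. Let $I_1,I_2,I_{12}$ be the mutual informations between $(U^j,K)$ and its first symbol, second symbol, and both, conditioned on the other revealed symbols. Independence of the symbols gives $I_{12}\ge I_1+I_2$. It also shows that $I_1$ and $I_2$ are at least their unconditioned versions.

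Away from the corners of $t$, the pair contributes to $\Gamma_j'(a)$ the expectation of

$$\tfrac12t_1'(I_1+I_2)+t_2'I_{12}\ge I_1+I_2.$$

Fano's inequality for lists of size $4k$ now yields

$$\Gamma_j'(a)\ge\sum_{\omega\in\Omega}I(U^j,K;A_\omega)\ge L(\alpha_j+\beta_j)\log q-2L\log(8k).$$

With $\xi_j=\alpha_j+\beta_j-2a_j$, it follows that

$$\frac F{L\log q}\ge1-\frac1k+\frac1k\sum_{j=1}^k\xi_j-\frac{2\log(8k)}{\log q}.\tag{19}$$

*The loss due to nesting.* By (18), $\xi_j\ge-2\epsilon$ for every $j$. Pair the indices with $a_j=1/2-v$ and $a_{j'}=3/4+v$, where $v=0,1/k,\dots,1/24-1/k$. For each of these $k/24$ disjoint pairs, (18) and $\alpha_{j'}\ge\alpha_j$ give

$$\alpha_j\ge2a_j-2\xi_j-\epsilon,\qquad\xi_{j'}\ge\alpha_j-a_{j'}-\epsilon.$$

Thus $2\xi_j+\xi_{j'}\ge1/8-2\epsilon$. Adding $\xi_{j'}\ge-2\epsilon$ gives $\xi_j+\xi_{j'}\ge1/16-2\epsilon$. Hence

$$\frac1k\sum_{j=1}^k\xi_j\ge\frac1{384}-2\epsilon.$$

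Choose $k$ large, $\eta$ small, and then $L$, $q$ and $N$ large. Since $1/384>0.002$, (19) gives $F>1.002\,L\log q$. Comparison with (16) proves the theorem. ∎
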